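\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Large values of the least primitive $\lambda$-root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(n)$ be the least positive integer of maximal multiplicative order modulo $n$. We show that $g(n)\gg \log n\,(\log\log n)^2$ for infinitely many $n$. This gains a factor $\log\log n$ over Montgomery's bound, and it is the order of magnitude that Bach conjectured for the least prime primitive root modulo a prime. Our moduli are composite, and the proof uses the recent zero-free half-plane for Dirichlet $L$-functions. Under the Generalized Riemann Hypothesis (GRH), we obtain the constant $e^{\gamma}/(4\log 2)$ with products of two primes, and we bound the proportion of such large values from below. We also prove an unconditional analogue for the least inert prime in a cyclic number field.
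\end{abstract}

\maketitle

\section{Introduction}

How large the least primitive root $g(p)$ modulo a prime $p$ can be is an old question in number theory. Burgess \cite{Bur} proved that $g(p)\ll p^{1/4+\ve}$, and Shoup \cite{Sho} showed under GRH that $g(p)\ll(\log p)^6$. The classical $\Omega$-results all come from the least quadratic non-residue. After the bound $\Omega(\log p)$ of Fridlender and Sali\'e, Graham and Ringrose \cite{GR} obtained $\Omega(\log p\log_3p)$, where $\log_j$ is the $j$-fold iterated logarithm. Under GRH, Montgomery \cite[Chapter 13]{Mon} proved that
\begin{equation}\label{mont}
g(p)=\Omega(\log p\,\log_2 p).
\end{equation}
His argument needs only the following statement, for some $1/2\le\theta<1$:
\begin{equation}\label{half}
\text{no Dirichlet $L$-function has a zero with } \Re s>\theta .
\end{equation}
A recent preprint of OpenAI \cite{OAI} proves \eqref{half} with $\theta=7/8$, which makes \eqref{mont} unconditional.

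These arguments place all the small integers in one proper subgroup. According to a conjecture of Bach and Huelsbergen \cite{BH}, the primes up to $O(\log n\log_2n)$ generate $(\mathbb Z/n\mathbb Z)^\times$ for every $n$, so no such argument is expected to improve \eqref{mont}. However, a set of generators need not contain an element of maximal order. For the least prime primitive root $g^*(p)$, Bach \cite{Bach} predicted a larger order of magnitude.

\begin{conjecture}[Bach]\label{bach}
We have
\[
\limsup_{p\to\infty}\frac{g^*(p)}{\log p\,(\log_2p)^2}=e^{\gamma}.
\]
\end{conjecture}

The question makes sense for every modulus. Let $\lambda(n)$ be the exponent of $(\mathbb Z/n\mathbb Z)^\times$. Following Carmichael, an integer of order $\lambda(n)$ modulo $n$ is called a \emph{primitive $\lambda$-root}; see the survey \cite{LP}. We write $g(n)$ for the least positive one and $g^*(n)$ for the least prime one, so that $g(n)\le g^*(n)$. Martin \cite{Mar} proved upper bounds in this generality, including the extension of Shoup's bound. We know of no published lower bound for the maximal order of $g(n)$ or $g^*(n)$ that goes beyond \eqref{mont}.

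The heuristic behind Conjecture \ref{bach} also applies to general moduli. For $n\le X$, the primitive $\lambda$-roots make up a proportion at least $(e^{-\gamma}+o(1))/\log_2X$ of the reduced residues, and this is attained by $X^{1-o(1)}$ moduli. If small primes behave like independent random residues, then for such a modulus the probability that no prime up to $\tau\log X(\log_2X)^2$ is a primitive $\lambda$-root is
\begin{equation}\label{model}
X^{-e^{-\gamma}\tau+o(1)}.
\end{equation}
This falls to $X^{-1+o(1)}$ at $\tau=e^\gamma$.

Our aim is to prove that the predicted order $\log n(\log_2n)^2$ is attained when $n$ runs over all moduli, and to count the moduli that attain it. We do not prove Conjecture \ref{bach} itself: our moduli are not prime, and our constants are smaller than $e^\gamma$.

In what follows, the letters $\ell,p,q,r$ denote primes, $v_\ell$ is the $\ell$-adic valuation, and $\mu_h$ is the group of $h$-th roots of unity. GRH refers to Dedekind zeta functions. Suppose that $h$ is a square-free divisor of $p-1$. An integer coprime to $p$ is called \emph{$h$-free modulo $p$} if it is not an $\ell$-th power modulo $p$ for any $\ell\mid h$.

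\subsection{Large values of $g(n)$}

Our first result uses the same information on zeros as \eqref{mont}.

\begin{theorem}\label{thm1}
Let $\theta\in[1/2,1)$ satisfy \eqref{half}, and fix $c$ with $0<c<(1-\theta)^2/(6\log2)$. For all sufficiently large $X$, there are at least $X^{\theta}$ square-free integers $n\le X$ with
\[
g(n)>c\log X\,(\log_2X)^2 .
\]
\end{theorem}

With the value $\theta=7/8$ from \cite{OAI}, it follows that for all large $X$,
\[
\max_{n\le X}g(n)>\frac{1}{267}\log X\,(\log_2X)^2.
\]

\subsection{Large values of $g(n)$ for products of two primes}

The moduli in Theorem \ref{thm1} have many prime factors. Under GRH two are enough, and the constant comes within a factor $4\log 2$ of Bach's.

\begin{theorem}\label{thm2}
Assume GRH. For all sufficiently large $X$, there is a product $n\le X$ of two distinct primes such that
\[
g(n)\ge\left(\frac{e^{\gamma}}{4\log2}+o(1)\right)\log X\,(\log_2X)^2 .
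\]
\end{theorem}

Bach's constant appears when we count large values. Let $\Phi_X(\tau)$ be the proportion of integers $n\le X$ that are products of two distinct primes and satisfy $g(n)>\tau\log X(\log_2X)^2$.

\begin{theorem}\label{thm3}
Assume GRH. Fix an even square-free integer $k$, and put
\[
\delta=\frac{\varphi(k)}{k},\qquad \beta(k)=\frac1\delta\log\frac1{1-\delta}.
\]
For every fixed $\tau$ with $0<\tau<e^\gamma\delta/(2\log k)$, we have
\[
\Phi_X(\tau)\ge X^{-\beta(k)e^{-\gamma}\tau+o(1)}.
\]
In particular, for every $\ve>0$ there is $\tau_0>0$ such that, for each fixed $0<\tau<\tau_0$ and all large $X$,
\[
\Phi_X(\tau)\ge X^{-(1+\ve)e^{-\gamma}\tau}.
\]
\end{theorem}

\begin{remark}
As $\tau\to0$, the exponent in Theorem \ref{thm3} is asymptotic to the exponent in the prediction \eqref{model}. We do not prove a matching upper bound.
\end{remark}

\subsection{Large values of the least inert prime}

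The number $g^*(p)$ is the least inert prime in the cyclic field $\Q(\mu_p)$, whose conductor is $p$. A second way to widen Bach's problem is therefore to allow all cyclic fields. Montgomery's argument gives quadratic fields of conductor at most $X$ with no inert prime up to $c\log X\log_2X$. Lower bounds for the least \emph{split} prime in a Galois field, in terms of the discriminant, were given by Fiori \cite{Fio}. The following theorem uses neither GRH nor \eqref{half}.

\begin{theorem}\label{thm4}
There is an absolute constant $c>0$ with the following property. For all sufficiently large $X$, there is a cyclic extension of $\Q$, of degree greater than $1$ and conductor at most $X$, in which no prime $q\le c\log X(\log_2X)^2$ is inert.
\end{theorem}

\subsection{Further discussion}

The loss $4\log2$ in Theorem \ref{thm2} has two sources. A factor $2$ comes from the square-root error term in the Chebotarev theorem. The factor $\beta(2)=2\log 2$ comes from finishing the construction with quadratic residues alone.

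The obstacle to prime moduli is of a different kind. Below, one prime factor of $n$ determines a set $S$, and a second prime factor is then chosen to suit $S$. A prime modulus would have to play both roles, so $S$ would vary with the prime over which we sum.

\subsection{Strategy of the proofs}

{\bf For Theorem \ref{thm1}:} We want no primitive $\lambda$-root up to $y$. We first fix a prime $r=X^{o(1)}$ such that $r-1$ is divisible by all odd primes $\ell$ up to a small power of $y$. By a form of Selberg's sieve, the primes $q\le y$ that are not an $\ell$-th power modulo $r$ for any of these $\ell$ form a set $S$ of size $O(y/(\log y)^2)$. We then find a prime $p$ modulo which every element of $S$ is a square, using the resonator
\[
R_p=\prod_{q\in S}\left(1+\Big(\frac pq\Big)\right).
\]
Its length may far exceed $X$, but it has only $2^{|S|}$ terms, and the error term in Lemma \ref{charsum} depends only logarithmically on the modulus. Hence we can afford $|S|\asymp\log X$, that is, $y\asymp\log X(\log_2X)^2$. This way of handling a long product of quadratic characters goes back to Montgomery \cite{Mon}. It is also used by Granville and Soundararajan \cite{GS} and, for more general resonators, by Darbar and Maiti \cite{DM}. The new point is to thin out the primes first by means of a separate factor of the modulus.

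{\bf For Theorems \ref{thm2} and \ref{thm3}:} We carry out both steps with the Chebotarev theorem in Kummer extensions. Such extensions are standard in the study of $g(p)$; see Elliott and Murata \cite{EM}. Averaging over $r$ replaces the sieve, and Mertens' theorem then supplies the constant $e^{-\gamma}$.

{\bf For Theorem \ref{thm4}:} Here the quadratic character may have composite conductor. The resonator can therefore be replaced by the pigeonhole principle, in the form used by Soundararajan and Vargas \cite{SV} for the least quadratic residue to a composite modulus.

\section{Lemmas on $\lambda$-roots and character sums}

Let $n$ be square-free. We say that a prime $p\mid n$ \emph{controls} $\ell$ if $\ell\mid p-1$ and $v_\ell(p-1)>v_\ell(p'-1)$ for every other prime $p'\mid n$.

\begin{lemma}\label{control}
Let $n$ be square-free, and suppose that $p\mid n$ controls $\ell$. If $a$ is an $\ell$-th power modulo $p$, then $a$ is not a primitive $\lambda$-root modulo $n$.
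\end{lemma}

\begin{proof}
We may assume that $(a,n)=1$. The number $\lambda(n)$ is the least common multiple of the numbers $p'-1$ with $p'\mid n$. By hypothesis, $\lambda(n)/\ell$ is divisible by $(p-1)/\ell$, and also by $p'-1$ for each $p'\ne p$. Hence $a^{\lambda(n)/\ell}\equiv1\pmod n$.
\end{proof}

The next estimate is standard. We include a proof because we need it for moduli much larger than the length of the sum.

\begin{lemma}\label{charsum}
Let $\theta\in[1/2,1)$ satisfy \eqref{half}. For every character $\chi$ modulo $m$ and every $x\ge2$,
\[
\sum_{p\le x}\chi(p)\log p=E(\chi)x+O_\theta\big(x^\theta\log x\,\log(mx)\big),
\]
where $E(\chi)=1$ if $\chi$ is principal and $E(\chi)=0$ otherwise.
\end{lemma}

\begin{proof}
The estimate is trivial if $\log m>x$, so assume that $\log m\le x$. Passing to the primitive character changes the sum by $O(\log m)$, and inserting the prime powers changes it by $O(x^{1/2})$. For primitive $\chi$, we apply the truncated explicit formula \cite[\S12.1]{MV} at $x$ and at $2$, and subtract. For $T\ge2$ this gives
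\[
\sum_{a\le x}\Lambda(a)\chi(a)=E(\chi)x-\sum_{|\Im\rho|\le T}\frac{x^\rho-2^\rho}{\rho}
+O\Big(\log x+\frac xT\log^2(mxT)\Big),
\]
where $\rho$ runs over the non-trivial zeros. By \eqref{half} and the functional equation, $1-\theta\le\Re\rho\le\theta$. There are $O(\log(m(|t|+2)))$ zeros with $|\Im\rho-t|\le1$, so the sum over $\rho$ is $O_\theta(x^\theta\log T\log(mT))$. Take $T=x\log(3m)$, for which $\log T\ll\log x$. The lemma follows.
\end{proof}

For Theorems \ref{thm2} and \ref{thm3} we use the conditional Chebotarev theorem of Lagarias and Odlyzko, in the form given by Serre \cite[Th\'eor\`eme 4 and Proposition 6]{Ser}. Let $E/\Q$ be Galois of degree $N$, and unramified outside the primes dividing $D$. Let $C\subset\Gal(E/\Q)$ be stable under conjugation. Under GRH, the number of unramified primes $p\le x$ with Frobenius in $C$ is
\begin{equation}\label{cheb}
\frac{|C|}{N}\Big(\operatorname{Li}(x)+O\big(Nx^{1/2}\log(NDx)\big)\Big),
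\end{equation}
with an absolute implied constant.

\begin{lemma}\label{kummer}
Assume GRH and fix $\eta>0$. Let $2\le w<y\le(\log x)^2$, and let $h>1$ be square-free with no prime factor above $w$. Let $F/\Q$ be a Galois extension that contains $\mu_h$ and is unramified at all primes above $w$. Let $C_0$ be a conjugacy class of $\Gal(F/\Q)$ whose elements fix $\mu_h$ pointwise. Let $S'\subset S$ be sets of primes in $(w,y]$, and suppose that
\[
[F:\Q]\,h^{|S|}\le x^{1/2-\eta}.
\]
Consider the primes $p\in(x/2,x]$ with Frobenius class $C_0$ in $F$ such that the elements of $S$ that are $h$-free modulo $p$ are exactly those of $S'$. Their number is
\[
(1+o(1))\frac{|C_0|}{[F:\Q]}\left(\frac{\varphi(h)}h\right)^{|S'|}\left(1-\frac{\varphi(h)}h\right)^{|S|-|S'|}\frac{x}{2\log x}
\]
as $x\to\infty$, uniformly in all the data other than $\eta$.
\end{lemma}

\begin{proof}
Put $E=F(q^{1/h}:q\in S)$. This field is Galois over $\Q$ and unramified at all primes above $y$. For $\sigma\in\Gal(E/\Q(\mu_h))$ and $q\in S$, put
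\[
\xi_q(\sigma)=\sigma(q^{1/h})/q^{1/h}\in\mu_h .
\]
This does not depend on the choice of root, and it is a homomorphism in $\sigma$. Conjugating $\sigma$ in $\Gal(E/\Q)$ replaces $\xi_q(\sigma)$ by a Galois conjugate, which has the same order.

The primes of $S$ are unramified in $F$. By considering valuations, we see that $\prod_{q\in S}q^{a_q}$ is an $h$-th power in $F$ only if $h$ divides every $a_q$. By Kummer theory, the map $\sigma\mapsto(\xi_q(\sigma))_{q\in S}$ is therefore an isomorphism from $\Gal(E/F)$ onto $\mu_h^{S}$. It follows that this map is a bijection from the lifts of any given element of $C_0$ onto $\mu_h^S$.

Let $C$ be the set of $\sigma\in\Gal(E/\Q)$ that restrict to an element of $C_0$ and for which $\xi_q(\sigma)$ has order $h$ exactly when $q\in S'$. Then $C$ is stable under conjugation, and
\[
|C|=|C_0|\,\varphi(h)^{|S'|}\,(h-\varphi(h))^{|S|-|S'|}.
\]
Suppose that $p>y$, and that the Frobenius element $\sigma$ at a prime $\mathfrak P\mid p$ of $E$ restricts to an element of $C_0$. Then $p\equiv1\pmod h$ and $\xi_q(\sigma)\equiv q^{(p-1)/h}\pmod{\mathfrak P}$. Hence $q$ is $h$-free modulo $p$ if and only if $\xi_q(\sigma)$ has order $h$. The primes to be counted are thus those with Frobenius in $C$.

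We apply \eqref{cheb} at $x$ and $x/2$, with $N=[F:\Q]h^{|S|}$ and $D=\prod_{q\le y}q$. The error term inside the brackets is $O(x^{1-\eta}(\log x)^2)$, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

By the assumption on $c$, we can fix $\kappa$ and $\eta>0$ such that
\begin{equation}\label{kappa}
0<\kappa<\frac{1-\theta}3,\qquad \frac{2c\log2}{\kappa}<1-\theta-\eta .
\end{equation}
Implied constants in this section may depend on $\theta$, $c$ and $\kappa$. Put
\[
y=c\log X(\log_2X)^2,\qquad L=y^\kappa,\qquad Q=\prod_{2<\ell\le L}\ell .
\]
Note that $L<y^{1/6}$ and $y/(\log y)^2\sim c\log X$.

{\it The auxiliary prime.} For $\ell\mid Q$, let $\ell^{e_\ell}$ be the least power of $\ell$ exceeding $y$, and put $M=\prod_{\ell\mid Q}\ell^{e_\ell}$. Then $\log M\le2\pi(L)\log y\ll L$. By Linnik's theorem \cite[Chapter 18]{IK}, there is a prime $r$ with
\begin{equation}\label{rsize}
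r\equiv1\pmod M,\qquad \log r\ll L .
\end{equation}
In particular $r>y$. Let $S$ be the set of primes in $(\sqrt y,y]$ that are $Q$-free modulo $r$.

\begin{lemma}\label{sieve}
We have $|S|\le(2/\kappa+o(1))\,y/(\log y)^2$.
\end{lemma}

\begin{proof}
For $d\mid Q$, let $C_d(a)$ be the sum of $\chi(a)$ over the $\varphi(d)$ characters modulo $r$ of exact order $d$. For $a$ coprime to $r$ we have $C_d(a)=\prod_{\ell\mid d}C_\ell(a)$, and $C_\ell(a)=-1$ if $a$ is not an $\ell$-th power. Thus $C_d(q)=\mu(d)$ for $q\in S$. Define
\[
A(a)=\sum_{\substack{d\mid Q\\ d\le L}}\frac{\mu(d)}{\varphi(d)}C_d(a)=\sum_{\chi\bmod r}\alpha_\chi\chi(a),
\qquad
G=\sum_{\substack{d\mid Q\\ d\le L}}\frac{1}{\varphi(d)} .
\]
Then $A(q)=G$ for every $q\in S$, while $\sum_\chi|\alpha_\chi|^2=G$ and $\sum_\chi|\alpha_\chi|\le L$. For square-free $d$, the number $1/\varphi(d)$ is the sum of $1/m$ over the integers $m$ with radical $d$. Therefore
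\begin{equation}\label{G}
G\ge\sum_{\substack{m\le L\\ m\text{ odd}}}\frac1m\ge\frac12\log L .
\end{equation}
Expanding the square and applying Lemma \ref{charsum}, we get
\[
G^2\sum_{q\in S}\log q\le\sum_{q\le y}|A(q)|^2\log q=Gy+O\big(L^2y^\theta\log y\,\log(ry)\big).
\]
By \eqref{rsize} the error term is $O(L^3y^\theta\log y)$, which is $o(y)$ by \eqref{kappa}. Hence
\[
\sum_{q\in S}\log q\le\frac{(2+o(1))y}{\kappa\log y}.
\]
There are $O(y/(\log y)^3)$ primes up to $y/(\log y)^2$, and every larger element of $S$ has $\log q\sim\log y$. The lemma follows.
\end{proof}

By Lemma \ref{sieve} and \eqref{kappa}, for large $X$ we have
\begin{equation}\label{terms}
2^{|S|}\le X^{1-\theta-\eta}.
\end{equation}

{\it The resonator.} Let $T$ be the least power of $2$ exceeding $r$, and put
\[
n_0=r\prod_{q\le\sqrt y}q,\qquad x=\frac X{n_0},\qquad P=\prod_{q\in S}q .
\]
Both $n_0$ and $TQ$ are $\exp(O(\sqrt y))=X^{o(1)}$. Also $(P,TQ)=1$ and $\log P\ll y$. Choose $b$ with $b\equiv1\pmod T$ and $b\equiv2\pmod Q$, so that $(b,TQ)=1$. Define
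\[
R_p=\prod_{q\in S}\left(1+\Big(\frac pq\Big)\right)=\sum_{m\mid P}\Big(\frac pm\Big).
\]
By orthogonality,
\[
\Sigma:=\sum_{\substack{p\le x\\ p\equiv b\ (\mathrm{mod}\ TQ)}}R_p\log p
=\frac1{\varphi(TQ)}\sum_{\psi\bmod TQ}\overline{\psi}(b)\sum_{m\mid P}\ \sum_{p\le x}\psi(p)\Big(\frac pm\Big)\log p .
\]
Each $m$ is odd, square-free and coprime to $TQ$. Hence the character in the innermost sum is principal only when $\psi$ is principal and $m=1$. The logarithm of its modulus is $O(y)$. Lemma \ref{charsum} and \eqref{terms} now give
\[
\Sigma=\frac{x}{\varphi(TQ)}+O\big(2^{|S|}X^\theta y\log X\big)=\frac{x}{\varphi(TQ)}+O\big(X^{1-\eta/2}\big)=X^{1-o(1)}.
\]
Since $0\le R_p\le2^{|S|}$, the number of primes in $\Sigma$ with $R_p>0$ is at least $X^{\theta+\eta-o(1)}$. This exceeds $X^\theta$ for large $X$.

{\it The modulus.} Let $p$ be one of these primes. Then $p>T>r>y$, so $p\notin S$, and $R_p>0$ means that $(\frac pq)=1$ for all $q\in S$. Since $p\equiv1\pmod4$, quadratic reciprocity shows that every $q\in S$ is a square modulo $p$.

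Put $n=n_0p$. This number is square-free and at most $X$. The prime $p$ controls $2$, because $T\mid p-1$ and every other prime factor of $n$ is less than $T$. The prime $r$ controls each $\ell\mid Q$. Indeed, $\ell^{e_\ell}\mid r-1$, whereas $\ell\nmid p-1$ and the remaining prime factors of $n$ are less than $\ell^{e_\ell}$.

Let $1\le a\le y$ be coprime to $n$. Then $a$ has no prime factor up to $\sqrt y$, so either $a=1$ or $a$ is a prime in $(\sqrt y,y]$. If $a=1$ or $a\in S$, then $a$ is a square modulo $p$. Otherwise $a$ is an $\ell$-th power modulo $r$ for some $\ell\mid Q$. In both cases Lemma \ref{control} shows that $a$ is not a primitive $\lambda$-root. Thus $g(n)>y$. Different primes $p$ give different moduli $n$, and the theorem is proved. \qed

\section{Proof of Theorem \ref{thm2}}

We give the construction for a general $k$, since Theorem \ref{thm3} needs it. Fix an even square-free integer $k$, put $\delta=\varphi(k)/k$, and fix $\tau$ with
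\begin{equation}\label{tau}
0<\tau<\frac{e^\gamma\delta}{2\log k}.
\end{equation}
Set
\[
y=\tau\log X(\log_2X)^2,\qquad z=(\log y)^2,\qquad w=\frac yz,\qquad L=\frac y{(\log y)^6},
\]
and let $Q$ be the product of the primes $\ell\le L$ that do not divide $k$. For large $X$ we have $k<z<L<w$. Note that $\log Q\ll L$ and $y/(\log y)^3=o(\log X)$. By Mertens' theorem,
\begin{equation}\label{mertens}
\frac{\varphi(Q)}Q\sim\frac{e^{-\gamma}}{\delta\log y}.
\end{equation}

{\it The first prime.} Put
\[
x_1=\exp\big(y/(\log y)^3\big),\qquad F_1=\Q\big(\mu_{Q^2},\ q^{1/Q}:q\le z\big).
\]
The field $F_1$ is Galois over $\Q$ and unramified at all primes above $L$. Moreover $y\le(\log x_1)^2$, and
\[
\log\big([F_1:\Q]\,Q\big)\le(z+3)\log Q\ll\frac y{(\log y)^4}=o(\log x_1).
\]
We may therefore apply Lemma \ref{kummer} with $x=x_1$, $F=F_1$, $h=Q$ and $C_0=\{1\}$, to the empty set and to each set $\{q\}$ with $w<q\le y$.

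Let $\mathcal R$ be the set of primes in $(x_1/2,x_1]$ that split completely in $F_1$. The lemma shows that $\mathcal R$ is not empty. It also shows, uniformly for $w<q\le y$, that $q$ is $Q$-free modulo a proportion $(1+o(1))\varphi(Q)/Q$ of the primes in $\mathcal R$. We sum over $q$ and use \eqref{mertens}. It follows that, for some $r\in\mathcal R$, the set
\[
S=\{w<q\le y:\ q\text{ is $Q$-free modulo } r\}
\]
satisfies
\begin{equation}\label{Ssize}
|S|\le(1+o(1))\,\pi(y)\frac{\varphi(Q)}Q=\left(\frac{e^{-\gamma}\tau}{\delta}+o(1)\right)\log X .
\end{equation}
Fix this $r$. Then $y<r\le X^{o(1)}$ and $r\equiv1\pmod{Q^2}$, and every positive integer up to $z$ is a $Q$-th power modulo $r$.

{\it The second prime.} Let $j$ be the least integer with $2^j>r$, and put
\[
K=\Q(\mu_{k^jQ}),\qquad F_0=K\big(q^{1/k}:q\le w\big),\qquad F_2=F_0(\mu_{Q^2}).
\]
These fields are Galois over $\Q$ and unramified at all primes above $w$. The degree of $F_0/K$ divides a power of $k$, and $K(\mu_{Q^2})/K$ has degree $Q$. Since $(k,Q)=1$, these two extensions of $K$ are linearly disjoint. Hence some $\sigma\in\Gal(F_2/F_0)$ acts on $\mu_{Q^2}$ by $\zeta\mapsto\zeta^{1+Q}$. Let $C_0$ be the conjugacy class of $\sigma$ in $\Gal(F_2/\Q)$. A prime $p>y$ with Frobenius class $C_0$ splits completely in $F_0$, and it has the following properties:
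\begin{itemize}
\item[(i)] $p\equiv1\pmod{k^j}$ and $p\equiv1+Q\pmod{Q^2}$;
\item[(ii)] every prime $q\le w$ is a $k$-th power modulo $p$.
\end{itemize}
We have
\begin{equation}\label{degree}
[F_2:\Q]\le k^{j+\pi(w)}Q^2=\exp\Big(O\big(y/(\log y)^3\big)\Big)=X^{o(1)}.
\end{equation}
Put $x_2=X/r=X^{1-o(1)}$. By \eqref{tau}, \eqref{Ssize} and \eqref{degree}, there is a fixed $\eta>0$ such that $[F_2:\Q]\,k^{|S|}\le x_2^{1/2-\eta}$ for large $X$. Let $\mathcal P$ be the set of primes $p\in(x_2/2,x_2]$ with Frobenius class $C_0$ that also satisfy
\begin{itemize}
\item[(iii)] no element of $S$ is $k$-free modulo $p$.
\end{itemize}
Lemma \ref{kummer}, with $x=x_2$, $F=F_2$, $h=k$ and $S'=\emptyset$, gives
\begin{equation}\label{count}
|\mathcal P|=(1+o(1))\frac{|C_0|}{[F_2:\Q]}(1-\delta)^{|S|}\frac{x_2}{2\log x_2}.
\end{equation}
In particular, $\mathcal P$ is not empty.

{\it The modulus.} Let $p\in\mathcal P$ and $n=rp$. Then $p>r$ and $n\le X$. For $\ell\mid k$, property (i) gives $\ell^j\mid p-1$, while $\ell^j>r$. So $p$ controls $\ell$. For $\ell\mid Q$, we have $v_\ell(p-1)=1$ and $v_\ell(r-1)\ge2$. So $r$ controls $\ell$.

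Let $1\le a\le y$. If $a$ has no prime factor above $w$, then $a$ is a square modulo $p$ by (ii), since $k$ is even. Otherwise $a=mq$ with $w<q\le y$ and $m<z$. The integer $m$ is a $Q$-th power modulo $r$ and a $k$-th power modulo $p$. If $q\notin S$, then $q$ is an $\ell$-th power modulo $r$ for some $\ell\mid Q$, and hence so is $a$. If $q\in S$, then by (iii) $q$ is an $\ell$-th power modulo $p$ for some $\ell\mid k$, and hence so is $a$. Lemma \ref{control} applies in every case. Therefore
\begin{equation}\label{large}
g(rp)>\tau\log X(\log_2X)^2\qquad\text{for all } p\in\mathcal P .
\end{equation}

For $k=2$, condition \eqref{tau} reads $0<\tau<e^\gamma/(4\log2)$. Since $\tau$ may be taken arbitrarily close to this bound, Theorem \ref{thm2} follows. \qed

\section{Proof of Theorem \ref{thm3}}

We keep the notation of the previous section. The integers $rp$ with $p\in\mathcal P$ are distinct, so \eqref{large} gives $\Phi_X(\tau)\ge|\mathcal P|/X$. By \eqref{degree} and \eqref{count},
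\[
\Phi_X(\tau)\ge X^{-o(1)}(1-\delta)^{|S|}.
\]
Inserting \eqref{Ssize}, we obtain
\[
\Phi_X(\tau)\ge\exp\left(-\Big(\frac{e^{-\gamma}\tau}{\delta}\log\frac1{1-\delta}+o(1)\Big)\log X\right)=X^{-\beta(k)e^{-\gamma}\tau+o(1)}.
\]

As $k$ runs through the primorials, $\delta\to0$ and hence $\beta(k)\to1$. Given $\ve>0$, choose a primorial $k$ with $\beta(k)<1+\ve$. The second assertion then holds with $\tau_0=e^\gamma\delta/(2\log k)$. \qed

\section{Proof of Theorem \ref{thm4}}

By Linnik's theorem, there is an absolute constant $A\ge1$ such that, for each odd prime $\ell$, we can fix a prime $p_\ell\equiv1\pmod\ell$ with $p_\ell\le\ell^A$. These primes need not be distinct. Let $y$ be large, and put
\[
L=y^{1/(4A)},\qquad Q=\prod_{2<\ell\le L}\ell .
\]
Let $K_\ell$ be the subfield of $\Q(\mu_{p_\ell})$ of degree $\ell$, and let $K_0$ be the compositum of the $K_\ell$ with $\ell\mid Q$. Then $K_0$ is cyclic of odd degree $Q$, and its conductor is at most $Q^A=\exp(O(L))$. Let $S$ be the set of primes up to $y$ that are inert in $K_0$.

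We first bound $|S|$. For $p\le\sqrt y$, let $h_p$ be the product of the primes $\ell\mid Q$ with $p_\ell=p$, so that $h_p\mid p-1$. A prime $q\in S$ with $q>\sqrt y$ is inert in every $K_\ell$, so it is coprime to $p$ and $h_p$-free modulo $p$. Such primes therefore avoid $\omega(p)=p-(p-1)\varphi(h_p)/h_p$ residue classes modulo $p$. Note that
\begin{equation}\label{local}
\frac{\omega(p)}{p-\omega(p)}=\Big(1+\frac1{p-1}\Big)\prod_{\ell\mid h_p}\Big(1+\frac1{\ell-1}\Big)-1 .
\end{equation}
The large sieve \cite[Theorem 7.14]{IK} gives
\[
|S|\ll\sqrt y+\frac yJ,\qquad\text{where}\qquad J=\sum_{t\le\sqrt y}\mu^2(t)\prod_{p\mid t}\frac{\omega(p)}{p-\omega(p)} .
\]
On expanding \eqref{local}, we see that $J$ is the sum of $1/(\varphi(b)\varphi(d))$ over all square-free $b$ and all $d\mid Q$ for which the radical of $b\prod_{\ell\mid d}p_\ell$ is at most $\sqrt y$. Since $\prod_{\ell\mid d}p_\ell\le d^A$, this includes every such pair with $b\le y^{1/4}$ and $d\le L$. Arguing as in \eqref{G}, we obtain $J\ge\frac18\log y\log L$. Hence there is an absolute constant $B>0$ such that
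\[
|S|\le s:=\left\lceil \frac{By}{(\log y)^2}\right\rceil .
\]

For large $y$, the interval $(y,3^s]$ contains more than $2^s$ primes congruent to $1$ modulo $4$. Two of them, say $u$ and $v$, therefore have the same Kronecker symbols $(\frac uq)=(\frac vq)\in\{\pm1\}$ at every $q\in S$. Then every $q\in S$ splits in $\Q(\sqrt{uv})$.

Put $K=K_0(\sqrt{uv})$, which is cyclic of degree $2Q$. A prime that is inert in $K$ is inert in both $K_0$ and $\Q(\sqrt{uv})$, so no prime up to $y$ is inert in $K$. The conductor of $K$ is at most
\[
uv\,Q^A\le9^s\exp(O(L))\le\exp\left(\frac{B'y}{(\log y)^2}\right)
\]
for an absolute constant $B'$. Take $y=c\log X(\log_2X)^2$ with $c=1/(2B')$. The conductor is then at most $X$ for all large $X$, which proves the theorem. \qed

\end{document}
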